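\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathrm I}
\newcommand{\Zo}{\operatorname{Z}^0}

\begin{document}

\title[Splitting definably compact groups by a formula]
{Splitting definably compact groups\\ by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M.~Mamino states that, in an o-minimal expansion of a real
closed field, a definably compact definably connected group is definably
homeomorphic to the product of its derived subgroup and its
abelianization. We give a short elementary proof, in which the required
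cross section is written down in barycentric coordinates. The proof uses
no homotopy groups, no theory of definable fibre bundles, and no
comparison of definable Abelian groups with tori.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $G$ be a definably compact definably connected group in an
o-minimal expansion of a real closed field. By~\cite[Corollary~6.4]{HPP},
$G$ is the product of its derived subgroup $K$, which is definable, and of
the identity component $Z$ of its center, and these two subgroups meet in
a finite group $\Gamma$. Mamino~\cite{Ma} proved that $G$ is definably
homeomorphic to $K\times Z/\Gamma$. The purpose of this note is to give a
simpler proof of the same statement (Theorem~\ref{th-main}).

For compact Lie groups the result is due to
Borel~\cite[Proposition~3.1]{Bo}, and in that case $K$ even has a
semidirect complement~\cite[Theorem~9.39]{HM}. The classical arguments
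are not available for definable groups. Borel's induction requires a
subgroup of codimension one in $Z$, and there may be no definable
one~\cite[Section~5]{PS}. A complement is obtained by extending the
inclusion of $\Gamma$ to a homomorphism from $Z$ into a maximal torus of
$K$, and an example in~\cite{Ma} shows that this cannot always be done
definably.

The earlier o-minimal work goes through homotopy theory.
Baro~\cite[Theorem~4.2]{Ba} showed that $G$ is definably homotopy
equivalent to $K\times Z$. To obtain a homeomorphism, Mamino proves a
covering homotopy theorem for maps of definable fibre bundles, replaces
the base of $G\to Z/\Gamma$ by a standard torus, and builds a cross
section there by induction on the dimension. Both proofs rely on the
theorem of Berarducci, Mamino and Otero that a definably compact
definably connected Abelian group is definably homotopy equivalent to a
torus~\cite[Theorem~3.4]{BMO}. That theorem depends in turn on the
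computation of the fundamental group in~\cite{EO}, on the transfer and
Whitehead theorems of~\cite{BO}, and on the finite generation of the
homotopy groups of finite $H$-spaces. The later result of Baro and
Berarducci~\cite{BB}, that in dimension other than four such a group is
definably homeomorphic to a torus, also builds on it.

Our proof needs none of these results. It runs as follows.
\begin{quotation}
Triangulate $Z/\Gamma$. Over the open stars of the vertices, the covering
$Z\to Z/\Gamma$ has sections $s_i$, which differ by constants in
$\Gamma$. If the $s_i$ are chosen to be $n$-th powers, for a suitable $n$
depending only on the triangulation, these constants lift to a cocycle of
integer vectors $v_{ij}$. Then the maps
\[
x\mapsto s_i(x)\cdot E\Bigl(\sum_k\lambda_k(x)\,v_{ik}\Bigr)
\]
agree on the overlaps and form a cross section of $G\to Z/\Gamma$. Here
the $\lambda_k$ are the barycentric coordinates, and $E$ is a product of
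paths in $K$ running through elements of~$\Gamma$.
\end{quotation}
Beyond the basics recalled below, we quote two facts. One is the
decomposition $G=KZ$, which is needed to state the theorem. The other is
that the power maps of $Z$ are onto and have finite kernel.

The ingredients have precedents. The use of $n$-th powers is a cocycle
version of the argument by which Edmundo and Otero~\cite[Section~2]{EO}
show that the fundamental group of a definably connected Abelian group is
torsion free. Averaging an integral cocycle against a partition of unity
is the classical way of representing it by a map to the circle. Products
of paths appear in the proofs of \cite[Theorem~3.4]{BMO}, where the
construction is taken from work of Otero and Peterzil, and
of~\cite[Theorem~4.2]{Ba}. Equivariant maps are used as substitutes for
homomorphisms by Berarducci and Mamino~\cite{BM}. The passage from the
cross section to the homeomorphism is as in~\cite{Ma}.

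\subsection*{Conventions and notations}

We work in an arbitrary o-minimal expansion of a real closed field $R$,
and \textsc{definable} allows parameters. Following~\cite{Ma}, a
\textsc{definable map} is continuous, whereas a \textsc{definable
function} need not be. A \textsc{path} is a definable map on
$\I=[0,1]\subset R$. A \textsc{section} of $q\colon Y\to X$ over
$U\subset X$ is a definable map $r\colon U\to Y$ with $q(r(x))=x$ for all
$x\in U$, and a \textsc{cross section} is a section over~$X$.

From~\cite{vdD} we use monotonicity, uniform finiteness, definable choice
and triangulation. We also use that any two points of a definably
connected definable set are joined by a path, and that the projection
along a closed and bounded definable factor takes closed definable sets
to closed sets.

Definable groups are written multiplicatively, with identity $e$, and
carry the group topology of~\cite{Pi}; see~\cite{Ot} for a survey.
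Definable homomorphisms are continuous, definable subgroups are closed,
and the group topologies of subgroups and quotients are the subspace and
quotient topologies. By~\cite[Chapter~10, Theorem~1.8]{vdD} a definable
group may be regarded as a subspace of some $R^m$. It is then definably
compact exactly when it is closed and bounded.

\section{Local sections}

\noindent We need one standard property of finite coverings. It follows
from \cite[Proposition~2.11]{EO} and~\cite[Proposition~4.10]{BO}, but we
include a direct proof to keep the argument self-contained.

\begin{lemma}\label{th-local}
Let $q\colon Z\to A$ be a surjective definable homomorphism of definably
compact groups, with finite kernel $F$. Then $q$ has a section over every
definably contractible definable set $U\subset A$.
\end{lemma}
\begin{proof}
Take $z_0\in Z$ and a definable map $h\colon U\times\I\to A$ with
$h(x,0)=q(z_0)$ and $h(x,1)=x$. By definable choice there is a definable
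function $\sigma\colon A\to Z$ with $q\circ\sigma=\operatorname{Id}$.

For fixed $x$, the discontinuities of $t\mapsto\sigma(h(x,t))$ cut $\I$
into finitely many open intervals. By definable compactness, each of the
resulting pieces extends continuously to the endpoints of its interval.
Translating the pieces one after another by elements of $F$, so that they
join up, we get a path $H(x,-)$ which starts at $z_0$ and lies over
$h(x,-)$. This path is unique, since the pointwise quotient of two such
paths is a path in $F$ starting at $e$. By uniform finiteness the number
of pieces is bounded independently of $x$, so $H$ is a definable
function.

It remains to show that $r=H(-,1)$ is continuous at each $y\in U$. Let
$W$ be any definable open neighbourhood of $e$ in $Z$, small enough that
its translates by $F$ are pairwise disjoint. The set
\[
\bigl\{(x,t,z)\in U\times\I\times(Z\setminus FW) :
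q(z)=h(x,t)\,h(y,t)^{-1}\bigr\}
\]
is closed, hence so is its projection to $U$, and this projection does
not contain $y$. For $x$ outside the projection, the path
$t\mapsto H(x,t)H(y,t)^{-1}$ lies in $FW$. It starts at $e$, so it stays
in $W$. Thus $r(x)\in W r(y)$ for all $x$ near~$y$.
\end{proof}

\section{Coverings of Abelian groups}\label{sect-abelian}

\noindent In this section $Z$ is a definably compact definably connected
Abelian group, $\Gamma$ is a finite subgroup, and
$p\colon Z\to A=Z/\Gamma$ is the projection. The following fact goes back
to Strzebonski~\cite{St}; see also~\cite[Corollary~2.12]{EO}.

\begin{fact}\label{th-divisible}
For every integer $n\ge1$, the endomorphism $z\mapsto z^n$ of a definably
connected Abelian definable group is onto and has finite kernel.
\end{fact}

Since $A$ is definably compact, the triangulation theorem identifies it,
as a space, with the realization of a finite closed simplicial complex.
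For each vertex $i$, let $\lambda_i\colon A\to\I$ be its barycentric
coordinate, and let $U_i=\{x\in A:\lambda_i(x)>0\}$ be its open star. The
$\lambda_i$ are definable maps with sum $1$, so the $U_i$ form a finite
definable open covering of $A$. Write $U_{ij}=U_i\cap U_j$ and
$U_{ijk}=U_i\cap U_j\cap U_k$. Indices need not be distinct.

\begin{observation}\label{th-stars}
The set $U_i$ is star-shaped about the vertex $i$, hence definably
contractible. A non-empty $U_{ij}$ is star-shaped about the midpoint of
$i$ and $j$, hence definably connected.
\end{observation}

The next lemma is the main step of the proof.

\begin{lemma}\label{th-cocycle}
There are sections $s_i\colon U_i\to Z$ of $p$, a homomorphism
$\theta\colon\ZZ^d\to\Gamma$ for some $d\ge0$, and vectors
$v_{ij}\in\ZZ^d$, one for each pair $(i,j)$ with $U_{ij}\ne\emptyset$,
such that
\begin{itemize}
\item[(i)] $s_j(x)=s_i(x)\,\theta(v_{ij})$ for all $x\in U_{ij}$;
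\item[(ii)] $v_{ik}=v_{ij}+v_{jk}$ whenever $U_{ijk}\ne\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be the abstract Abelian group with a generator $g_{ij}$ for each
pair $(i,j)$ such that $U_{ij}\ne\emptyset$, and a relation
$g_{ik}=g_{ij}+g_{jk}$ for each triple such that $U_{ijk}\ne\emptyset$.
As $M$ is finitely generated, we can write $M=\ZZ^d\oplus T$ with $T$
finite, say of order $n$. Let $v_{ij}$ be the component of $g_{ij}$ in
$\ZZ^d$. Then (ii) holds.

By Fact~\ref{th-divisible}, the homomorphism $q\colon Z\to A$ given by
$q(z)=p(z^n)$ is onto and has finite kernel. By Lemma~\ref{th-local} and
Observation~\ref{th-stars}, it has a section $r_i$ over each $U_i$. On a
non-empty $U_{ij}$, the map $x\mapsto r_i(x)^{-1}r_j(x)$ takes values in
the finite group $\ker q$, so it is a constant $b_{ij}$. Evaluating at a
point of a non-empty $U_{ijk}$ gives $b_{ik}=b_{ij}b_{jk}$. Hence there
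is a homomorphism $\beta\colon M\to\ker q$ with $\beta(g_{ij})=b_{ij}$.
Put
\[
s_i(x)=r_i(x)^n\qquad\text{and}\qquad\theta(g)=\beta(g)^n\quad(g\in M).
\]
By the definition of $q$, each $s_i$ is a section of $p$, and the
homomorphism $\theta$ takes values in $\Gamma$. Moreover $\theta$ is
trivial on $T$, because $nT=0$. Therefore, for $x\in U_{ij}$,
\[
s_i(x)^{-1}s_j(x)=b_{ij}^{\,n}=\theta(g_{ij})=\theta(v_{ij}),
\]
and the restriction of $\theta$ to $\ZZ^d$ satisfies~(i).
\end{proof}

\section{Definably compact groups}

\noindent We write $\Zo(G)$ for the definably connected component of the
identity in the center of a definable group~$G$.

\begin{fact}[{\cite[Corollary~6.4]{HPP}}]\label{th-derived}
If $G$ is a definably compact definably connected group, then $[G,G]$ is
definable and definably connected, $G=[G,G]\cdot\Zo(G)$, and the group
$\Gamma_G=[G,G]\cap\Zo(G)$ is finite.
\end{fact}

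Fix such a group $G$, and put $K=[G,G]$, $Z=\Zo(G)$, $\Gamma=\Gamma_G$
and $A=Z/\Gamma$. The results of Section~\ref{sect-abelian} apply to $Z$
and $\Gamma$. The projection $Z\to A$ extends to a definable homomorphism
\[
p\colon G\to A,\qquad p(kz)=z\Gamma\quad(k\in K,\ z\in Z),
\]
whose kernel is $K$. The connectedness of $K$ is used only in the next
lemma. We work on a bounded cube in order to keep the map definable.

\begin{lemma}\label{th-paths}
Let $\theta\colon\ZZ^d\to\Gamma$ be a homomorphism, let $N$ be a positive
integer, and let $C=[-N,N]^d\subset R^d$. There is a definable map
$E\colon C\to K$ such that
\[
E(v+y)=\theta(v)\,E(y)
\]
whenever $v\in\ZZ^d$ and both $y$ and $v+y$ lie in~$C$.
\end{lemma}
\begin{proof}
Let $\gamma_1,\dots,\gamma_d$ be the images under $\theta$ of the
standard basis vectors, and choose paths $\alpha_l$ in $K$ from $e$ to
$\gamma_l$. Define $E_l\colon[-N,N]\to K$ by
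\[
E_l(m+t)=\gamma_l^{\,m}\alpha_l(t)
\qquad(m\in\ZZ,\ -N\le m<N,\ t\in\I).
\]
These $2N$ pieces agree at their common endpoints, so $E_l$ is a
definable map. It satisfies $E_l(1+y)=\gamma_lE_l(y)$ whenever both sides
are defined. Since the $\gamma_l$ are central, the map
$E(y_1,\dots,y_d)=E_1(y_1)\cdots E_d(y_d)$ is as required.
\end{proof}

\begin{lemma}\label{th-section}
The homomorphism $p\colon G\to A$ has a cross section.
\end{lemma}
\begin{proof}
Take $s_i$, $\theta$ and $v_{ij}$ from Lemma~\ref{th-cocycle}. Take $C$
and $E$ from Lemma~\ref{th-paths}, with $N$ so large that $C$ contains
all the $v_{ij}$. For $x\in U_i$ set
\[
u_i(x)=\sum_k\lambda_k(x)\,v_{ik},
\]
where the sum is over the vertices $k$ with $U_{ik}\ne\emptyset$. All the
other $\lambda_k$ vanish on $U_i$, so this is a convex combination, and
$u_i$ is a definable map from $U_i$ to~$C$.

Let $x\in U_{ij}$. If $\lambda_k(x)\ne0$ then $x\in U_{ijk}$, and so
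$v_{ik}=v_{ij}+v_{jk}$. It follows that $u_i(x)=v_{ij}+u_j(x)$, and
therefore
\[
s_i(x)\,E(u_i(x))
=s_i(x)\,\theta(v_{ij})\,E(u_j(x))
=s_j(x)\,E(u_j(x)).
\]
Thus the finitely many definable maps $x\mapsto s_i(x)E(u_i(x))$, defined
on the open sets $U_i$, glue to a definable map $s\colon A\to G$. Since
$E$ takes values in $K=\ker p$, we have $p(s(x))=p(s_i(x))=x$ for
$x\in U_i$.
\end{proof}

\begin{theorem}[Mamino~\cite{Ma}]\label{th-main}
Every definably compact definably connected group $G$ is definably
homeomorphic to $[G,G]\times\Zo(G)/\Gamma_G$.
\end{theorem}
\begin{proof}
Let $s$ be the cross section given by Lemma~\ref{th-section}. The
definable maps
\begin{align*}
K\times A&\to G, & G&\to K\times A,\\
(k,x)&\mapsto k\,s(x), & g&\mapsto\bigl(g\,s(p(g))^{-1},\,p(g)\bigr)
\end{align*}
are inverse to each other.
\end{proof}

We close with an example showing that the commutativity of $Z$, which
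made the power map a homomorphism in Lemma~\ref{th-cocycle}, is essential
to the argument.

\begin{example}
Over the real field, let $G=\mathrm U_2$ and exchange the roles of the
two factors: let $K$ be the circle of scalar matrices, and let
$Z=\mathrm{SU}_2$. These are still commuting compact connected subgroups,
with $G=KZ$ and with finite central intersection $\{\pm1\}$. However, the
projection $G\to G/K\cong\mathrm{SO}_3$ has no cross section, because
$\pi_1(\mathrm{SO}_3)=\ZZ/2\ZZ$ does not embed in
$\pi_1(\mathrm U_2)=\ZZ$.
\end{example}

\end{document}
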